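\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Critical exponents for semilinear damped wave equations\\[2pt]
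in exterior domains without geometric control}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
We study small solutions of $\pa_t^2u-\Delta u+a(x)\pa_tu=f(u)$ with the Dirichlet condition in an exterior domain $\Omega\subset\R^N$ $(N\ge3)$. Here $f$ is a scalar or vector-valued gradient nonlinearity of order $p$, and $a\geq0$ equals $1$ near infinity. We prove global existence for $\frac N{N-2}<p\le\frac{N+2}{N-2}$ with no geometric condition on the obstacle or on the damping. The exponent $\frac N{N-2}$ cannot be lowered in this class: for a suitable smooth obstacle, removing the damping from an arbitrarily thin boundary layer causes small data blowup for all $1<p<\frac N{N-2}$. Thus the Fujita exponent $1+\frac2N$ is no longer critical. Under the condition $a\ge c\min\{1,{\rm dist}(x,\pa\Omega)\}^\beta$ with $\beta\ge6$ and $N\ge4$, the exact threshold is the root of
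\[
\frac1{p-1}-\frac{N-2}2=\frac{p+2}{\beta},
\]
and it belongs to the range of global existence. Blowup is proved for a three-component gradient system and for the complex-valued equation with $f(u)=|u|^p$.

\medskip
{\it Mathematics Subject Classification} (2020): 35L71, 35B33, 35B44, 35L20.
\end{quote}

\section{Introduction}
This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
\pa_t^2u-\Delta u+a(x)\pa_tu=f(u)&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\pa\Omega\times(0,T),\\
u(0)=u_0,\quad\pa_tu(0)=u_1&\text{in }\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ $(N\ge3)$ is a connected exterior domain with smooth boundary and $u$ takes values in $\R^k$. We always assume that, for some $p>1$ and $R>0$,
\begin{gather}
f=\nabla F,\quad F(0)=0,\quad f(0)=0,\quad
|f(\xi)-f(\xi')|\le C_f(|\xi|+|\xi'|)^{p-1}|\xi-\xi'|,\label{f}\\
0\le a\in L^\infty(\Omega),\qquad a(x)=1\quad\text{for }|x|\ge R.\label{a}
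\end{gather}
For $k=1$ the gradient structure is automatic. Our aim is to find out which powers $p$ admit small global solutions when the damping is allowed to miss the rays trapped by the obstacle.

For $a\equiv1$ and $\Omega=\R^N$, Todorova--Yordanov \cite{TY} and Zhang \cite{Zh} showed that the critical power is the exponent $1+\frac2N$ found by Fujita \cite{Fu} for the heat equation. For $a\equiv1$ in exterior domains, global existence was studied by Ono \cite{On} and Ikehata \cite{Ik05}, and blowup below $1+\frac2N$ was proved by Ogawa--Takeda \cite{OT}. Sobajima \cite{So} obtained global solutions for $1+\frac4{N+2\lambda}\le p\le\frac N{N-2}$ when the data are small with the weight $\lr{x}^\lambda$, $\lambda<\frac N2$. Hence the critical exponent is $1+\frac2N$ whatever the obstacle is. Later developments include \cite{ITW,ISTW}.

For damping localized near infinity, Nakao \cite{Na} proved energy decay and small data global existence when $a$ is also effective near the non-star-shaped part of $\pa\Omega$; see also Jung--Nakao \cite{JN}. Ikehata \cite{Ik03,Ik06} treated star-shaped obstacles. Daoulatli \cite{Da} and Aloui--Ibrahim--Khenissi \cite{AIK} obtained heat-like decay for the linear equation under the geometric control condition. All of these hypotheses force every ray to meet the damped region. Otherwise there is no uniform decay of the energy (cf.\ Ralston \cite{Ra}). Joly--Laurent \cite{JL} studied semilinear stabilization on compact domains with weak trapping, but we know of no result on the critical exponent of \eqref{P} in the presence of undamped trapped rays.

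We show that such rays can change the critical exponent, and we determine by how much. Set $d(x)=\min\{1,{\rm dist}(x,\pa\Omega)\}$. We measure the degeneracy of the damping by the condition
\[
({\rm A}_\beta)\qquad a\ge c\,d^\beta\ \text{ in $\Omega$ for some }c>0,
\]
where $({\rm A}_\infty)$ means that nothing is assumed beyond \eqref{a}. With $p'=\frac p{p-1}$, put
\[
\gamma(p)=\frac1{p-1}-\frac{N-2}2=p'-\frac N2,
\]
and let $p(N,\beta)$ be the unique root $p>1$ of $\gamma(p)=\frac{p+2}\beta$. It increases with $\beta$, and
\[
1+\frac2N<p(N,\beta)<p(N,\infty)=\frac N{N-2}\qquad(6\le\beta<\infty).
\]

\begin{definition}[Weak solution]
A weak solution on $[0,T)$ is a function $u\in L^\infty_{\rm loc}([0,T);H^1_0(\Omega))$ with $\pa_tu\in L^\infty_{\rm loc}([0,T);L^2(\Omega))$ which solves the equation in the sense of distributions and takes the given initial values. It is global if $T=\infty$.
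\end{definition}

We recall the standard local theory (see \cite{CH}).

\begin{proposition}\label{LWP}
Let $1<p\le\frac N{N-2}$ and $(u_0,u_1)\in H^1_0\times L^2$. Then \eqref{P} has a unique maximal weak solution, and it belongs to $C([0,T_*);H^1_0)\cap C^1([0,T_*);L^2)$. If its lifespan $T_*$ is finite, then $\|(u,\pa_tu)\|_{H^1\times L^2}\to\infty$ as $t\uparrow T_*$.
\end{proposition}

Our first theorem holds outside every smooth obstacle.

\begin{theorem}\label{GE}
Assume \eqref{f}, \eqref{a} and one of the following conditions:
\begin{itemize}
\item[\rm(I)] $\frac N{N-2}<p\le\frac{N+2}{N-2}$;
\item[\rm(II)] $({\rm A}_\beta)$ holds with $6\le\beta<\infty$, and $p(N,\beta)\le p\le\min\{2,\frac N{N-2}\}$.
\end{itemize}
Let $\lambda\ge0$ satisfy $\lambda+\frac N2>\max\{\frac2{p-1},\frac Np\}$. If $(u_0,u_1)\in H^1_0\times L^2$ and
\begin{equation}\label{eps}
\ep^2:=\int_\Omega\big(|\nabla u_0|^2+|u_0|^2+|u_1|^2\big)\lr{x}^{2\lambda}\,dx
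\end{equation}
is sufficiently small, then \eqref{P} has a global weak solution such that
\[
\sup_{t\ge0}\big(\|\nabla u\|_{L^2}^2+\|\pa_tu\|_{L^2}^2+\|u\|_{L^p}^2\big)
+\int_0^\infty\!\!\int_\Omega a|\pa_tu|^2\,dx\,dt\le C\ep^2 .
\]
\end{theorem}

The second theorem shows that the lower bounds on $p$ are optimal. For $u=(v,w)\in\R\times\R^2$ define
\begin{equation}\label{Fp}
F_p(u)=\Phi(v)+\Phi(2v-|u|),\qquad\Phi(s)=\frac{|s|^ps}{p+1}.
\end{equation}
The gradient of $F_p$ is positively homogeneous of degree $p$ and is $C^1$ away from the origin, so it satisfies \eqref{f}.

\begin{theorem}\label{BU}
For every $N\ge3$ there is a smooth exterior domain $\Omega_*$ with the following property. Given $\beta\in(0,\infty]$ and $\sigma_*\in(0,1)$, there is $a_\beta\in C(\overline{\Omega_*};[0,1])$ which satisfies $({\rm A}_\beta)$ and equals $1$ on $\{d\ge\sigma_*\}$, and such that for every
\[
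1<p<p(N,\beta)
\]
the problem \eqref{P} with $(\Omega,a,F)=(\Omega_*,a_\beta,F_p)$ has $T_*<\infty$ for a sequence of data tending to $0$ in $H^1_0\times L^2$. The data are smooth and supported in a fixed bounded set. If $\beta=\infty$, then $a_\beta$ is smooth up to the boundary, and the data can be chosen to tend to $0$ in any prescribed $C^m(\overline{\Omega_*})$.
\end{theorem}

We say that $(\Omega,a)$ has the property $({\rm G}_p)$ if, for every $k$ and every $f$ satisfying \eqref{f}, all data for which \eqref{eps} with $\lambda=\frac N2$ is small enough have a global weak solution. The two theorems give the following.

\begin{corollary}
Let $1<p\le\frac{N+2}{N-2}$.
\begin{itemize}
\item[\rm(i)] Every pair $(\Omega,a)$ has $({\rm G}_p)$ if $p>\frac N{N-2}$. The pair $(\Omega_*,a_\infty)$ does not have it if $p<\frac N{N-2}$.
\item[\rm(ii)] Let $N\ge4$ and $6\le\beta<\infty$. Then $({\rm A}_\beta)$ implies $({\rm G}_p)$ if and only if $p\ge p(N,\beta)$. The pair $(\Omega_*,a_\beta)$ has $({\rm G}_p)$ exactly for these $p$.
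\item[\rm(iii)] Let $N=3$. Then $({\rm A}_\beta)$ implies $({\rm G}_2)$ if and only if $\beta\le8$.
\end{itemize}
\end{corollary}

\begin{remark}
The following heuristic explains the exponent. A whispering gallery wave of unit energy and frequency $\delta^{-3/2}$ occupies a boundary layer of width $\delta$. It has amplitude $\delta$ and survives for a time $T=\delta^{-\beta}$. The nonlinearity turns it into a steady heat source of strength $\int d\,|u|^p\,dx\approx\delta^{p+2}$, the weight $d$ being due to the Dirichlet condition. Such a source causes blowup within time $T$ once its strength exceeds $T^{-\gamma(p)}$. For a source that never dies, one recovers the exponent $\frac N{N-2}$ of the inhomogeneous heat equation (Bandle--Levine--Zhang \cite{BLZ}).
\end{remark}

\begin{remark}
In case (II) the condition on $\lambda$ reads $p>1+\frac4{N+2\lambda}$, which is the supercritical condition of \cite{So} for slowly decaying data.
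\end{remark}

\begin{remark}
Theorem \ref{GE} includes all real scalar equations. Theorem \ref{BU} uses three components, and Section \ref{sec:c} gives the same blowup for complex-valued solutions with $f(u)=|u|^p$. We do not prove blowup above $1+\frac2N$ for real scalar solutions. We also leave open the endpoint in (i), and global existence for $N=3$, $2<p\le3$ and finite $\beta$. No uniqueness is claimed in case (I).
\end{remark}

Section \ref{sec:pre} collects linear estimates, the main one being a boundary layer inequality for the wave operator. Theorems \ref{GE} and \ref{BU} are proved in Sections \ref{sec:ge} and \ref{sec:bu}, which are independent of each other. Section \ref{sec:c} treats the complex-valued equation.

\section{Preliminaries}\label{sec:pre}
We write $\|\cdot\|_r$ for the $L^r$ norm, $u_t=\pa_tu$, $\Box=\pa_t^2-\Delta$ and $2^*=\frac{2N}{N-2}$. Functions on $\Omega$ are extended by zero. We enlarge $R$ so that $\{|x|\ge R\}\subset\{d=1\}$, and we assume $1<p\le2^*-1$.

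\subsection{Estimates for constant damping}
Let $A=-\Delta$ with the Dirichlet condition on $\Omega$. Let $S(t)g$ be the solution of $u_{tt}+u_t+Au=0$ with data $(0,g)$.

\begin{lemma}\label{lin}
For $0<h<1$, $1\le r\le p$ and $m=0,1$,
\[
\|e^{-hA}\pa_t^mS(t)g\|_p\le C_h\lr{t}^{-m-\frac N2(\frac1r-\frac1p)}\|g\|_r .
\]
If $r=1$, then $\|g\|_1$ may be replaced by $\|dg\|_1$. In particular $\|e^{-hA}g\|_p\le C_h\|dg\|_1$.
\end{lemma}
\begin{proof}
By Iwabuchi--Matsuyama--Taniguchi \cite{IMT}, every $\varphi\in\mathcal S(\R)$ satisfies
\[
\|\varphi(\theta A)\|_{L^r\to L^p}\le C\theta^{-\frac N2(\frac1r-\frac1p)}\qquad(\theta>0).
\]
By the Banach--Steinhaus theorem, $C$ is uniform on bounded subsets of $\mathcal S(\R)$.

We have $S(t)=s(t,A)$, where $s(t,\xi)=(e^{t\lambda_+}-e^{t\lambda_-})/(\lambda_+-\lambda_-)$ and $\lambda_\pm=-\frac12\pm(\frac14-\xi)^{1/2}$. Differentiation shows that $|\pa_\xi^l\pa_t^ms|$ is at most $C_l\lr{t}^{l-m}e^{-t\xi/2}$ for $0\le\xi\le\frac18$, and at most $C_le^{-t/10}$ for $\xi\ge\frac18$. Hence the functions
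\[
\varphi_t(\xi)=\lr{t}^me^{-h\xi/(2\lr{t})}(\pa_t^ms)(t,\xi/\lr{t}),\qquad\xi\ge0,
\]
extend to a bounded family in $\mathcal S(\R)$. Taking $\theta=\lr{t}$ gives the estimate with $h/2$ in place of $h$. The remaining factor $e^{-hA/2}$ is a contraction on $L^r$. Boundary regularity for the heat equation gives $e^{-hA/2}1\le C_hd$, so $\|e^{-hA/2}g\|_1\le C_h\|dg\|_1$.
\end{proof}

With the cubes $Q_j=j+(0,1)^N$, $j\in\Z^N$, define
\[
\|w\|_{Y_0}=\Big(\sum_j\|w\|_{L^2(Q_j)}^p\Big)^{1/p},\qquad
\|w\|_Y=\Big(\sum_j\|w\|_{H^1(Q_j)}^p\Big)^{1/p}.
\]
The Sobolev and Rellich theorems on each cube give, for every $\eta>0$,
\begin{equation}\label{Y}
\|w\|_p+\|w\|_{p+1}\le C\|w\|_Y,\qquad\|w\|_{Y_0}\le\eta\|w\|_Y+C_\eta\|w\|_p .
\end{equation}

\begin{lemma}\label{approx}
For $s,\eta>0$ there is $h\in(0,1)$ such that $\|w-e^{-hA}w\|_p\le\eta\|w\|_Y$ for all $w\in H^1_0(\Omega)$ supported in $\{d\ge s\}$.
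\end{lemma}
\begin{proof}
Since $p<2^*$, we have $\|w(\cdot+z)-w\|_p\le C|z|^\theta\|w\|_Y$ for some $\theta>0$. This proves the claim for the heat semigroup of $\R^N$. The free heat kernel minus the Dirichlet heat kernel is nonnegative. Its integral in $y$ is at most $1$. Its integral in $x$ is $1-e^{-hA}1(y)$, which tends to $0$ uniformly on $\{d\ge s\}$ as $h\to0$. Schur's test finishes the proof.
\end{proof}

\subsection{Inequalities near the boundary}
Fix $d_1<\frac13$ so small that normal coordinates are valid on the closure of the collar $\cO=\{0<d<3d_1\}$. In this subsection all spatial norms are taken in $\cO$. The next lemma adapts the argument given for eigenfunctions by Hassell--Tao \cite[Section 3]{HT}.

\begin{lemma}\label{HT}
For $\tau\in\R$, $s>0$ and $\psi\in H^2\cap H^1_0(\cO)$,
\[
\|\psi\|_{L^2(d<s)}\le Cs^{3/2}\big(\|\nabla\psi\|_2+\|(\Delta+\tau^2)\psi\|_2\big).
\]
\end{lemma}
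\begin{proof}
We may assume that $\psi$ is real and smooth and that the bracket equals $1$. Then $\lr{\tau}\|\psi\|_2\le C$. Write $dx=J\,ds\,dS$ in normal coordinates, and regard $V=J^{1/2}\psi$ as a function of $s\in[0,3d_1]$ with values in $L^2(\pa\Omega)$. Then
\[
V''-L_sV+\tau^2V=g,\qquad\int\|g(s)\|^2ds\le1,
\]
where $L_s$ is a smooth family of symmetric second order operators on $\pa\Omega$. The function $e(s)=\|V'\|^2+\tau^2\|V\|^2-(L_sV,V)$ satisfies $e'=2(g,V')-(L_s'V,V)$. Hence $\int(|e|+|e'|)\,ds\le C$, and so $|e|\le C_0^2$ for a constant $C_0$.

Let $m=\|V\|$. Where $m>0$ we have $|m'|\le\|V'\|$ and
\[
mm''+m'^2=2\|V'\|^2-e+(g,V)\ge2m'^2-C_0^2-m\|g\| .
\]
Thus $m''\ge-\|g\|$ wherever $m>0$ and $m'\ge C_0$. Suppose that $m>0$ and $m'>C_0+1$ at some point. Since $\int\|g\|\,ds\le1$, we then have $m'>C_0$ at all later points, contrary to $m(3d_1)=0$. Therefore $m(s)\le(C_0+1)s$, and the lemma follows by integration.
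\end{proof}

\begin{lemma}\label{res}
There is $0<c_0\le\min\{d_1,\frac1{16}\}$ such that the following holds with $s_\tau=c_0\lr{\tau}^{-2/3}$. For $\tau\in\R$ and $g\in L^2(\cO)$, the equation
\[
(-\Delta-\tau^2)\psi+i\lr{\tau}1_{\{d>s_\tau\}}\psi=g
\]
has a unique solution $\psi=R_\tau g\in H^2\cap H^1_0(\cO)$, and
\[
\|\nabla\psi\|_2+\lr{\tau}\|\psi\|_2+\sup_{\sigma>0}\sigma^{-3/2}\|\psi\|_{L^2(d<\sigma)}\le C\|g\|_2 .
\]
\end{lemma}
\begin{proof}
Put $Z=\lr{\tau}\|\psi\|_2$. Multiplication by $\bar\psi$ gives $\lr{\tau}^2\|\psi\|_{L^2(d>s_\tau)}^2\le Z\|g\|_2$ and $\|\nabla\psi\|_2\le Z+\|g\|_2$. By Lemma \ref{HT},
\[
\|\psi\|_{L^2(d<\sigma)}\le C\sigma^{3/2}(Z+\|g\|_2).
\]
Taking $\sigma=s_\tau$, we get $Z\le(Z\|g\|_2)^{1/2}+Cc_0^{3/2}(Z+\|g\|_2)$. For small $c_0$ this yields the estimate. Solvability follows from the Fredholm alternative.
\end{proof}

We write $\tn{U}_E=\|U\|_{L^2(E\times\R)}$ and $\alpha_0=\frac32-\frac1N$. The next lemma controls $U$ by $d^{3/2}U_t$. It also shows that a source very close to the boundary has little effect further inside.

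\begin{lemma}\label{layer}
Let $0<s\le c_0$ and $U\in L^2(\R;H^1_0(\cO))\cap H^1(\R;L^2(\cO))$. There is $\Psi$ in the same space such that $\tn{\nabla\Psi}_\cO+\tn{\Psi_t}_\cO\le C$ and
\begin{gather}
\tn{U}_{\{d>s\}}\le|\lr{\Box U,\Psi}|+C\tn{d^{3/2}(|U|+|U_t|)}_{\{d>s\}},\label{l1}\\
\|\Psi\|_{L^2(\R;L^{2^*}(d<\sigma))}+\tn{\Psi_t}_{\{d<\sigma\}}\le C(\sigma/s)^{\alpha_0}\qquad(0<\sigma\le s).\label{l2}
\end{gather}
The constants do not depend on $s$ or $U$.
\end{lemma}
\begin{proof}
We may assume $\tn{U}_{\{d>s\}}=1$. Let a hat denote the unitary Fourier transform in $t$. Put $\Lambda=\{\tau:s_\tau\ge s\}$ and
\[
\hat\Psi(\tau)=1_\Lambda(\tau)R_\tau\big(1_{\{d>s\}}\hat U(\tau)\big).
\]
The first bound on $\Psi$ follows from Lemma \ref{res}. Pairing the equation for $\hat\Psi$ with $\hat U$ gives
\[
1\le|\lr{\Box U,\Psi}|+\int_\Lambda\lr{\tau}\|\hat\Psi\|_2\|\hat U\|_{L^2(d>s_\tau)}\,d\tau+\int_{\R\setminus\Lambda}\|\hat U\|_{L^2(d>s)}^2\,d\tau .
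\]
Both integrals involve $\hat U$ only where $d>\max\{s,s_\tau\}$, and there $1\le C\lr{\tau}d^{3/2}$. The Schwarz inequality gives \eqref{l1}.

Set $\rho=s^{3/2}\le s/4$. Since $|\tau|\le1/\rho$ on $\Lambda$, Lemma \ref{res} yields
\begin{equation}\label{l3}
\tn{\pa_t^m\Psi}_{\{d<\sigma\}}\le C\rho^{-m}\sigma^{3/2}\quad(m\ge0),\qquad\Box\Psi=0\ \text{ in }\{d<s\}.
\end{equation}
The case $m=1$ is the required bound for $\Psi_t$. For the first term of \eqref{l2} we distinguish three ranges of $\sigma$.

If $\sigma\ge s/4$, it suffices to use the Sobolev inequality.

If $\rho\le\sigma\le s/4$, multiply $\Box\Psi=0$ by $\phi^2\bar\Psi$, where $\phi$ is a cutoff equal to $1$ for $d\le\sigma$ and to $0$ for $d\ge2\sigma$. By \eqref{l3},
\[
\tn{\nabla(\phi\Psi)}_\cO\le C(\rho^{-1}+\sigma^{-1})\sigma^{3/2}\le C(\sigma/s)^{3/2},
\]
and we again use the Sobolev inequality.

If $\sigma\le\rho$, cover $\{d<\rho\}$ by balls $B$ of radius $2\rho$ centered on $\pa\Omega$ whose doubles have bounded overlap. In $2B\cap\cO$ we have $\Delta^m\Psi=\pa_t^{2m}\Psi$, and these functions vanish on $\pa\Omega$. Rescaled elliptic boundary estimates give
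\[
\sup_{B\cap\cO}|\nabla\Psi(t)|\le C\rho^{-1-N/2}\sum_{m=0}^N\rho^{2m}\|\pa_t^{2m}\Psi(t)\|_{L^2(2B\cap\cO)} .
\]
The norm of $\Psi(t)$ in $L^{2^*}(B\cap\{d<\sigma\})$ is at most $C\sigma(\sigma\rho^{N-1})^{1/2^*}$ times the left-hand side. We square, sum over $B$, integrate in $t$ and use \eqref{l3}. This gives
\[
\|\Psi\|_{L^2(\R;L^{2^*}(d<\sigma))}\le C\sigma^{\alpha_0}\rho^{-\frac52+\frac1N}\rho^{\frac32}
=C\sigma^{\alpha_0}s^{-\frac32+\frac3{2N}}\le C(\sigma/s)^{\alpha_0}.\qedhere
\]
\end{proof}

\section{Proof of global existence (Theorem \ref{GE})}\label{sec:ge}
We approximate the data by data with bounded support. In case (I) we also replace $F(\xi)$ by $\phi(\xi/n)F(\xi)$ with a cutoff $\phi$, which makes $f$ globally Lipschitz. The estimates below use only $f=\nabla F$ and $|f(\xi)|\le C|\xi|^p$, so they are uniform in these approximations. Weak compactness and the Rellich theorem then allow passage to the limit.

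Thus we may suppose that $u\in C([0,T];H^1_0)\cap C^1([0,T];L^2)$ has bounded support and that $f(u)\in C([0,T];L^2)$. Put
\[
\cE=\sup_{0\le t\le T}\big(\|\nabla u\|_2^2+\|u_t\|_2^2\big)+\int_0^T\!\!\int_\Omega a|u_t|^2\,dx\,dt .
\]
In the four lemmas of this section $\cE$ is assumed to be small, and no constant depends on $T$.

We first choose a norm $[\,\cdot\,]$ for functions of $t\in(0,T)$, extended by zero. In case (I), let $[\,\cdot\,]$ be the supremum norm and $r=\min\{p,2\}$. In case (II), choose $r\in(1,p)$ with $\lambda+\frac N2>\frac Nr>\frac2{p-1}$. Let $\kappa=\gamma(p)$ if $\gamma(p)>0$, and let $\kappa>0$ be small if $\gamma(p)=0$. With $q=p/\kappa$ we have
\begin{equation}\label{kappa}
\gamma(p)\le\kappa\le\frac{p+2}\beta<1,\qquad q>2,\qquad\frac N2\Big(\frac1r-\frac1p\Big)>\frac1q .
\end{equation}
We then define
\[
[g]=\Big(\sum_{n\ge0}\|g\|_{L^2(I_n)}^q\Big)^{1/q},\qquad I_n=(n,n+1).
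\]

In both cases, H\"older's inequality bounds the $L^r$ and $Y_0$ norms of $u_0$, $\nabla u_0$ and $u_1$ by $C\ep$. Convolution with an integrable function is bounded for $[\,\cdot\,]$, and
\begin{equation}\label{conv}
\big[\lr{t}^{-\frac N2(\frac1r-\frac1p)}\big]\le C,\qquad\big[\lr{t}^{-\frac N{2p'}}*|g|^p\big]\le C[g]^p .
\end{equation}
In case (I) the second inequality holds because $\frac N{2p'}>1$. In case (II) it is the discrete Hardy--Littlewood--Sobolev inequality from $\ell^{1/\kappa}$ to $\ell^{p/\kappa}$. Indeed $p\le2$, and $\kappa\ge\gamma(p)$ means $\frac N{2p'}\ge1-\frac\kappa{p'}$.

Next we fix a smooth cutoff $0\le\chi\le1$. In case (I), $\chi=0$ for $|x|\le R$ and $\chi=1$ for $|x|\ge R+1$. In case (II), $\chi=0$ for $d\le s_*/2$ and $\chi=1$ for $d\ge s_*$, where $s_*\in(0,c_0)$ is chosen in Lemma \ref{bl} independently of the other lemmas. In both cases $a\ge a_0>0$ on ${\rm supp}\,\chi$. With $K_0={\rm supp}\,\nabla\chi$, set
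\[
L(t)=\|d^{1/p}u(t)\|_{L^p(|x|<R+1)}+\|u(t)\|_{L^2(K_0)},\qquad G(t)=\|\chi u(t)\|_Y+L(t).
\]

\subsection{Estimates in the damped region}
\begin{lemma}\label{far}
$\displaystyle\sup_{t\le T}\|\chi u\|_Y+\big[\|\chi u\|_Y\big]\le C\big(\ep+\cE^{1/2}+[L]+\big[\|\chi u\|_p\big]\big)$.
\end{lemma}
\begin{proof}
Let $\nu_0=a_0/4$, $e_j=e^{-\nu\lr{x-j}}$ with $\nu>0$ small, and $\phi=\chi e_j$. Define
\[
E_j=\int\phi^2\Big(\frac{|u_t|^2+|\nabla u|^2}2+\nu_0u\cdot u_t+\frac{\nu_0a}2|u|^2-F(u)\Big)dx+\int e_j^2|\nabla\chi|^2|u|^2dx .
\]
We have $\int\phi^2|u|^{p+1}\le C\|u\|_{2^*}^{p-1}\|\phi u\|_{H^1}^2$ and $\|u\|_{2^*}\le C\cE^{1/2}$. Hence $E_j$ is comparable to $\int\phi^2(|u_t|^2+|\nabla u|^2+|u|^2)+\int e_j^2|\nabla\chi|^2|u|^2$. The equation gives
\begin{align*}
E_j'={}&-\int\phi^2\big((a-\nu_0)|u_t|^2+\nu_0|\nabla u|^2-\nu_0u\cdot f(u)\big)\\
&-2\int\phi(\nabla\phi\cdot\nabla u)\cdot(u_t+\nu_0u)+2\int e_j^2|\nabla\chi|^2u\cdot u_t .
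\end{align*}
Since $|\nabla\phi|\le\nu\phi+e_j|\nabla\chi|$, for small $\nu$ and $\cE$ we obtain
\[
E_j'+2cE_j\le CE_j^{1/2}\big(\|e_j\chi u\|_2+\|e_j(|u|+|u_t|)\|_{L^2(K_0)}\big).
\]
We integrate this inequality for $E_j^{1/2}$ and take the $\ell^p$ norm in $j$:
\[
\|\chi u(t)\|_Y\le C\ep e^{-ct}+C\int_0^te^{-c(t-s)}\big(\|\chi u\|_{Y_0}+L+\|u_t\|_{L^2(K_0)}\big)ds .
\]
Both the supremum and the norm $[\,\cdot\,]$ of the last integral are controlled by the norm $[\,\cdot\,]$ of the bracket. Also $[\|u_t\|_{L^2(K_0)}]\le C\cE^{1/2}$. We conclude by \eqref{Y} with small $\eta$.
\end{proof}

\begin{lemma}\label{glob}
$[G]\le C\big(\ep+\cE^{1/2}+[L]+[G]^p\big)$.
\end{lemma}
\begin{proof}
Apply Duhamel's formula with the source $f(u)+(1-a)u_t$, and integrate the second part by parts in time:
\[
u(t)=S(t)(au_0+u_1)+S'(t)u_0+\int_0^t\big(S(t-s)f(u)+S'(t-s)(1-a)u\big)ds .
\]
Here $\|df(u)\|_1\le CG^p$ and $\|d(1-a)u\|_1\le CL$. The bound of Lemma \ref{lin} for $m=r=1$ is integrable in time. So \eqref{conv} gives
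\[
\big[\|e^{-hA}u\|_p\big]\le C_h\big(\ep+[G]^p+[L]\big).
\]
Now write $\chi u=e^{-hA}u-e^{-hA}(1-\chi)u+(1-e^{-hA})\chi u$. By Lemmas \ref{lin} and \ref{approx}, for every $\eta>0$,
\[
\big[\|\chi u\|_p\big]\le\eta\big[\|\chi u\|_Y\big]+C_\eta\big(\ep+[G]^p+[L]\big).
\]
It remains to insert this in Lemma \ref{far}.
\end{proof}

In case (I) we simply have $[L]\le C\sup_t\|u\|_{2^*}\le C\cE^{1/2}$. In case (II) we must show that $L$ decays.

\subsection{Estimates near the obstacle}
In this subsection we assume (II) and put $K=\{d\ge s_*,\ |x|\le R+1\}$.

\begin{lemma}\label{bl}
If $s_*$ is small enough, then $[L]\le C\big(\cE^{1/2}+\big[\|u\|_{L^2(K)}\big]\big)$.
\end{lemma}
\begin{proof}
Extend $u$ to $t\in\R$ as the solution of $\Box u+{\rm sgn}(t)au_t=1_{(0,T)}f(u)$. Then $\|\nabla u\|_2^2+\|u_t\|_2^2\le\cE$ for all $t$, and $\int_\R\int a|u_t|^2\le\cE$. Fix $n\geq0$, and let $\zeta(t)=1/\cosh(\mu(t-n))$ with $\mu\in(0,1)$ to be chosen. Let $\chi_0$ be a cutoff equal to $1$ for $d\le d_1$ and to $0$ for $d\ge2d_1$. Put
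\[
U=\zeta\chi_0u,\qquad y(s)=\tn{U}_{\{d>s\}},\qquad\Sigma=\tn{\zeta d^{3/2}u}_\cO,\qquad D_n=\int_\R\!\int\zeta^2a|u_t|^2 .
\]
Take any $\delta\in(0,1]$ with $D_n\le\delta^\beta\cE$. Since $p>1+\frac2N$, we can fix $\alpha$ with $\frac2p-\frac12<\alpha<\alpha_0$. We claim that
\begin{equation}\label{env}
y(s)\le Cb(s)\quad(0<s\le c_0),\qquad b(s):=\cE^{1/2}\delta^{3/2}\min\{1,(\delta/s)^\alpha\}+\Sigma .
\end{equation}

To prove this, we pair the function $\Psi$ of Lemma \ref{layer} with
\[
\Box U=\big\{1_{(0,T)}\zeta\chi_0f(u)+2\pa_t(\zeta'\chi_0u)-\zeta''\chi_0u\big\}-{\rm sgn}(t)\zeta\chi_0au_t-\zeta[\Delta,\chi_0]u .
\]
The last two terms contribute at most $C(D_n^{1/2}+\Sigma)$, after an integration by parts in the commutator. For the terms in braces, note that
\[
|\zeta'|+|\zeta''|\le2\mu\zeta,\qquad|\zeta\chi_0f(u)|\le C|u|^{p-1}|U|,\qquad\big\||u|^{p-1}\big\|_{L^N(\cO)}\le C\cE^{\frac{p-1}2},
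\]
where the last bound uses $N(p-1)\le2^*$. Split $\cO$ into $\{d>s\}$ and the layers $\{2^{-j}s<d\le2^{1-j}s\}$, $j\ge1$. H\"older's inequality, \eqref{l1} and \eqref{l2} give
\begin{equation}\label{rec}
y(s)\le C\Big(\tn{\zeta d^{3/2}u_t}_{\cO\cap\{d>s\}}+D_n^{1/2}+\Sigma\Big)+C\big(\mu+\cE^{\frac{p-1}2}\big)\sum_{j\ge0}2^{-j\alpha_0}y(2^{-j}s),
\end{equation}
with $C$ independent of $\mu$.

For $s\ge\delta$, condition $({\rm A}_\beta)$ bounds the first norm in \eqref{rec} by
\[
Cs^{(3-\beta)/2}D_n^{1/2}\le C\cE^{1/2}\delta^{3/2}(\delta/s)^{(\beta-3)/2}.
\]
For $s<\delta$, the region $\{d\le\delta\}$ adds at most $C_\mu\cE^{1/2}\delta^{3/2}$ to the bound at $s=\delta$. Since $\frac{\beta-3}2\ge\frac32>\alpha$, the first bracket in \eqref{rec} is at most $C_\mu b(s)$. Moreover $b(2^{-j}s)\le2^{j\alpha}b(s)$. Therefore the finite number $\Theta=\sup_{s\le c_0}y(s)/b(s)$ satisfies $\Theta\le C_\mu+C(\mu+\cE^{(p-1)/2})\Theta$. Fixing $\mu$ small proves \eqref{env}.

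Put $s_j=2^{-j}s_*$. By \eqref{env},
\[
\Sigma\le C\sum_{j\ge1}s_j^{3/2}y(s_j)+\tn{\zeta u}_K\le Cs_*^{\frac32-\alpha}\big(\cE^{1/2}\delta^{\frac32+\alpha}+\Sigma\big)+\tn{\zeta u}_K .
\]
We fix $s_*$ so that $\Sigma$ can be absorbed into the left-hand side. Then H\"older's inequality on each layer, \eqref{env} and $0<\frac2p-\frac12<\alpha$ give
\[
\|L\|_{L^2(I_n)}\le C\sum_{j\ge1}s_j^{\frac2p-\frac12}y(s_j)+C\tn{\zeta u}_K\le C\cE^{1/2}\delta^{1+\frac2p}+C\tn{\zeta u}_K .
\]
Taking the infimum over $\delta$ replaces $\delta^{1+2/p}$ by $(D_n/\cE)^{(p+2)/(p\beta)}$. By \eqref{kappa} this is at most $(D_n/\cE)^{1/q}$, and $\sum_nD_n\le C\cE$. The times outside $(0,T)$ contribute at most $C\cE^{1/2}(e^{-\mu n}+e^{-\mu(T-n)})$ to $\tn{\zeta u}_K$. The lemma follows by taking the $\ell^q$ norm over $0\le n<T$.
\end{proof}

\begin{lemma}\label{stat}
For every $\eta>0$, $\ \big[\|u\|_{L^2(K)}\big]\le\eta[G]+C_\eta\big(\cE^{1/2}+[G]^p\big)$.
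\end{lemma}
\begin{proof}
By the Rellich theorem, there are finitely many $\varphi_i\in C_c^\infty(\Omega)$ such that
\[
\|u\|_{L^2(K)}\le\frac\eta2\|\chi u\|_Y+\sum_i\Big|\int u\varphi_i\,dx\Big| .
\]
So it suffices to prove the estimate, with arbitrary $\eta$, for $m(t)=\int u\varphi\,dx$, where $\varphi\in C_c^\infty(\Omega)$ is fixed.

Let $\psi$ be the decaying solution of $-\Delta\psi=\varphi$ in $\Omega$ with $\psi=0$ on $\pa\Omega$. It satisfies $|\psi|\le Cd\lr{x}^{2-N}$ and $|\nabla\psi|\le C\lr{x}^{1-N}$. For large $\rho$, let $\psi_\rho$ be $\psi$ cut off smoothly between $|x|=\rho$ and $|x|=2\rho$. Then $|\Delta\psi_\rho+\varphi|\le C\rho^{-N}1_{\{\rho<|x|<2\rho\}}$.

Take $\theta\in C_c^\infty(0,1)$ with integral $1$. For $I_n\subset(0,T)$, test the equation with $\theta(t-n)\psi_\rho$. In the term containing $u_{tt}$, move both time derivatives onto $\theta$ where $d<s$, and only one where $d\ge s$. The damping is bounded below on $\{d\ge s\}$ and on ${\rm supp}\,\varphi$. In particular the dissipation also controls the oscillation of $m$ on $I_n$. We obtain
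\[
\sup_{I_n}|m|\le C\big(\rho^{-N/p}+s^{1/p'}\big)\|G\|_{L^2(I_n)}+C\|G\|_{L^2(I_n)}^p+C_{\rho,s}\Big(\int_{I_n}\!\int a|u_t|^2\Big)^{1/2}.
\]
On a final incomplete interval we use $|m|\le C\cE^{1/2}$. Choose $\rho$ large and $s$ small, and take the $\ell^q$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GE}]
Lemma \ref{glob}, combined in case (II) with Lemmas \ref{bl} and \ref{stat}, gives
\[
[G]\le C\big(\ep+\cE^{1/2}+[G]^p\big).
\]
Put $M(T)=\cE^{1/2}+[G]$. By Lemma \ref{far} and \eqref{Y}, $\sup_t(\|u\|_p+\|u\|_{p+1})\le C(\ep+M)$. The energy identity then gives $\cE\le C\ep^2+C(\ep+M)^{p+1}$. Hence, as long as $M(T)$ stays below a fixed small constant,
\[
M(T)\le C\ep+CM(T)^{\frac{p+1}2}.
\]
The function $M$ is continuous and $M(0+)\le C\ep$. For small $\ep$ it follows that $M(T)\le C\ep$ throughout the interval of existence. Since also $\|u(t)\|_2\le C\ep(1+t)$, the solution is global and satisfies the stated estimate.
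\end{proof}

\section{Proof of blowup (Theorem \ref{BU})}\label{sec:bu}
\subsection{The obstacle and the damping}
Write $x=(x',z)\in\R^2\times\R^{N-2}$ with $x'=(r\cos\theta,r\sin\theta)$. Let $\varrho$ be a smooth nonincreasing function on $[0,\infty)$ which equals $1$ exactly on $[0,1]$ and equals $\frac14$ on $[2,\infty)$. The obstacle is $\{\varrho(|z|)\le r\le2,\ |z|\le9\}$, with its edges rounded in a way that preserves the rotational symmetry in $x'$. For $N=3$ it looks like a tire. Its complement $\Omega=\Omega_*$ satisfies
\[
\Omega\cap\{r<\tfrac32,\ |z|<8\}=\cC:=\{r<\varrho(|z|),\ |z|<8\}.
\]

Let $h$ be the usual smooth step built from $e^{-1/s}$, with $h=0$ on $(-\infty,1]$ and $h=1$ on $[2,\infty)$. Every positive power of $h$ is smooth. Hence, by Young's inequality,
\begin{equation}\label{h}
|h'|+|h''|\le\Lambda h+C_M\Lambda^{-M}\qquad(\Lambda\ge1,\ M\ge1).
\end{equation}
Let $\sigma_1=\sigma_*/4$, $\sigma_{i+1}=\sigma_i^4$, $\Gamma_0=1$ and $\Gamma_i=\sigma_i^\beta$, where $\sigma_i^\infty=0$. Define $a=a_\beta$ by
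\[
a=\sum_{i\ge1}(\Gamma_{i-1}-\Gamma_i)\,h\Big(\frac{1-r}{\sigma_i}\Big)\ \text{ in }\cC,\qquad a=1\ \text{ in }\Omega\setminus\cC .
\]
In $\cC$ we have $d\le1-r$, and $a\ge\Gamma_i$ where $1-r\ge2\sigma_{i+1}$. So $a$ has the properties stated in the theorem.

Let $1<p<p(N,\beta)$, that is, $\gamma(p)>\frac{p+2}\beta$. We can fix a finite $\beta'\le\beta$ and numbers $\eta\in(0,\frac14)$, $\mu>1$ such that
\begin{equation}\label{par}
\beta'\gamma(p)>\Big(\frac32+\eta\Big)\Big(\mu p+\frac{4-p}3\Big),
\end{equation}
because the right-hand side equals $p+2$ for $\eta=0$ and $\mu=1$. If $\beta=\infty$, then $\mu$ may be arbitrarily large.

From now on $j$ is a large integer, and constants do not depend on $j$. Put
\[
\sigma=\sigma_j,\qquad\Gamma=\Gamma_j\le\sigma^{\beta'},\qquad\ell=\lceil\sigma^{-3/2-\eta}\rceil,\qquad\delta=\ell^{-2/3}=o(\sigma).
\]
Let $\omega$ be the first positive zero of the Bessel function $J_\ell$. It is classical that $\ell\le\omega\le\ell+C\ell^{1/3}$. The function $b=\max\{a,\Gamma\}$ is smooth on $\overline\Omega$, since in $\cC$ it equals $\Gamma$ plus the first $j$ terms of the series for $a$. Also $0\le b-a\le\Gamma$, and $b=a$ outside $\cC\cap\{1-r\le2\sigma^4\}$.

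Finally, let $\vartheta$ vanish on $\Omega\setminus\cC$ and be a smooth function of $z$ on $\cC$, with $0\le\vartheta\le1$, $|\nabla\vartheta|\le\frac14$, $\vartheta=1$ for $|z|\le2$ and $\vartheta=0$ for $|z|\ge7$. We call $w\in H^1_0(\Omega;\mathbb C)$ \emph{equivariant} if $e^{-i\ell\theta}w$ does not depend on $\theta$, and we set
\[
e=e(w)=|\nabla w|^2-\vartheta^2\omega^2|w|^2 .
\]

\begin{lemma}\label{coer}
For large $j$, every equivariant $w$ satisfies
\begin{gather}
\int_\cC\Big\{|\nabla_zw|^2+\delta^2|\pa_rw|^2+\Big(1+\omega^2(\varrho^{-2}-1)+\frac{1-r}\delta\Big)|w|^2\Big\}+\omega^2\int_{\{b\ne a\}}|w|^2\le C\int_\cC e,\label{c1}\\
(b-\Gamma)e\ge\ell^2\sigma(b-\Gamma)1_\cC|w|^2,\label{c2}\\
\omega|\nabla\vartheta||w||\nabla w|\le\tfrac18(b-\Gamma)e,\qquad
\tfrac14|\Delta b||w|^2\le\tfrac18(b-\Gamma)e+\sigma^{\beta'}1_\cC|w|^2 .\label{c3}
\end{gather}
\end{lemma}
\begin{proof}
On the disc $\{r<\varrho\}$, the lowest Dirichlet eigenvalue among equivariant functions is $\omega^2\varrho^{-2}$. Hence
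\[
\int_\cC e\ge\int_\cC\big(|\nabla_zw|^2+\omega^2(\varrho^{-2}-1)|w|^2\big).
\]
As $\varrho=\frac14$ for $|z|\ge2$, the Poincar\'e inequality in $z$ bounds $\int_\cC|w|^2$ as well. Since $r^{-2}\ge1+2(1-r)$ and $\omega^2\le\ell^2+C\delta^{-2}$, we have in $\cC$
\[
e\ge|\pa_rw|^2+\ell^2\big(2(1-r)-C\delta\big)|w|^2 .
\]
Multiplying by $\delta^2$ and integrating bounds the remaining terms in braces. Further,
\[
\omega\|w\|_{L^2(b\ne a)}\le C\omega\sigma^4\|\pa_rw\|_{L^2(\cC)}\le C\delta\|\pa_rw\|_{L^2(\cC)} .
\]
This proves \eqref{c1}. The same pointwise bound gives \eqref{c2}, because $b=\Gamma$ in $\cC\cap\{1-r\le\sigma\}$.

On ${\rm supp}\,\nabla\vartheta$ we have $b=1$ and $r\le\frac14$. There $\omega|w|\le\frac13|\nabla w|$ and $e\ge\frac89|\nabla w|^2$, which gives the first part of \eqref{c3}. Finally, \eqref{h} with $\Lambda=\sigma^{-\eta}$ and large $M$ gives
\[
|\Delta b|\le\big(C\sigma^{-2-\eta}(b-\Gamma)+\sigma^{\beta'}\big)1_\cC .
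\]
Since $\sigma^{-2-\eta}\le\sigma^\eta\ell^2\sigma$, the second part follows from \eqref{c2}.
\end{proof}

\begin{lemma}\label{spread}
For every $C_1$ there is $c>0$ such that the following holds for large $j$. If $w$ is equivariant, $\int_\cC|w|^2\ge m/4>0$ and $\int_\cC e\le C_1m$, then
\[
\int_\cC d\,|w|^p\,dx\ge c\,\delta^{2-\frac p2}m^{\frac p2}.
\]
\end{lemma}
\begin{proof}
Suppose that the quotient of the integral by $\delta^{2-p/2}m^{p/2}$ tends to $0$ along a sequence $j\to\infty$. Put $W(\xi,z)=(\delta/m)^{1/2}|w|$, where $r=1-\delta\xi$. By \eqref{c1}, $W$ is bounded in $H^1((0,M)\times\{|z|<8\})$ for every $M$. By \eqref{c1} again, the region $\xi>M$ contributes at most $Cm/M$ to $\int_\cC|w|^2$, and the region $|z|>z_0$ contributes $o(m)$ for each $z_0>1$.

By the Rellich theorem, a subsequence of $W$ therefore converges almost everywhere to a limit which is not identically zero on $\{|z|<1\}$. For fixed $\xi$ and $|z|<1$ we have $d=\delta\xi$ for large $j$. The quotient equals $2\pi\iint(d/\delta)W^pr\,d\xi\,dz$, so Fatou's lemma gives a contradiction.
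\end{proof}

\subsection{Persistence of the trapped wave}
Identify $\R^2$ with $\mathbb C$. The potential $F=F_p$ has the following properties:
\begin{equation}\label{str}
\begin{gathered}
F\text{ is a function of $(v,|w|)$, positively homogeneous of degree }p+1,\\
\nabla_wF=Vw\quad\text{with }V\le0 .
\end{gathered}
\end{equation}
Indeed $V=-|2v-|u||^p/|u|$. Moreover
\begin{equation}\label{pos}
\pa_vF_p\ge|v|^p+|2v-|u||^p\ge c|u|^p .
\end{equation}

Let $\phi(x')$ be $J_\ell(\omega r)e^{i\ell\theta}$, normalized in $L^2$ of the unit disc. Fix $\psi\in C_c^\infty(\{|z|<1\})$ with $\|\psi\|_2=1$. We take the data
\begin{equation}\label{data}
v(0)=v_t(0)=0,\qquad w(0)=\ell^{-\mu}1_\cC\,\psi(z)\phi(x'),\qquad w_t(0)=i\omega w(0).
\end{equation}
Their norm in $H^1\times L^2$ is $O(\ell^{1-\mu})$. By elliptic regularity, their norm in $C^m$ is $O(\ell^{m+3-\mu})$. By uniqueness, $v(t)$ is independent of $\theta$ and $w(t)$ is equivariant. Put $m_0=\|w(0)\|_2^2=\ell^{-2\mu}$.

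\begin{proposition}\label{pers}
Let $F$ satisfy \eqref{f} and \eqref{str}. There are $c,c_1>0$ such that, if $j$ is large and the solution with data \eqref{data} is global, then
\[
\int_0^T\!\!\int_\cC d\,|w|^p\,dx\,dt\ge c\,T\delta^{2-\frac p2}m_0^{\frac p2},\qquad T=c_1\sigma^{-\beta'}.
\]
\end{proposition}

The proof uses the functional ``energy minus $\omega$ times charge'' from the stability theory of standing waves (Shatah \cite{Sh}). Because $v$ is not known to remain small, we combine it with the concavity method of Levine \cite{Le}.

\begin{proof}
\emph{Step 1: an almost monotone functional.} Put $q=\Im(\bar ww_t)$ and $y=w_t-i\vartheta\omega w$. Then $|y|^2+e=|w_t|^2+|\nabla w|^2-2\vartheta\omega q$. Define
\begin{align*}
X_w&=\frac12\int(|y|^2+e)+\frac12\int b\Re(\bar ww_t)+\frac14\int ab|w|^2,\\
X&=\frac12\big(\|v_t\|_2^2+\|\nabla v\|_2^2\big)+X_w-\int F(u),\\
\cN&=\|v_t\|_2^2+\|\nabla v\|_2^2+\int(|y|^2+e),\\
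D(t)&=\int_0^t\!\!\int\Big(av_t^2+\frac14(b-\Gamma)(|y|^2+e)\Big).
\end{align*}
By \eqref{c2}, $D$ is nondecreasing. By \eqref{c1},
\begin{equation}\label{Xw}
X_w=\frac14\|y\|_2^2+\frac14\|y+bw\|_2^2+\frac12\int e-\frac14\int b(b-a)|w|^2\ge\frac14\int(|y|^2+e).
\end{equation}
At $t=0$ we have $y=0$ and $\int e=\|\nabla_zw\|_2^2\le Cm_0$. Also $\|\phi\|_\infty^2\le C\|\phi/r\|_2\|\pa_r\phi\|_2\le C\ell$, so $|w(0)|\le C$. Hence $X(0)\le Cm_0$.

Let $Q=\int\vartheta q$. Since $w_{tt}-\Delta w+aw_t=Vw$ with $V$ real,
\begin{gather}
Q'=-\int\nabla\vartheta\cdot\Im(\bar w\nabla w)-\int a\vartheta q,\label{Q}\\
\frac d{dt}\int\Big(b\Re(\bar ww_t)+\frac{ab}2|w|^2\Big)=\int b\big(|w_t|^2-|\nabla w|^2+V|w|^2\big)+\frac12\int\Delta b\,|w|^2 .\nonumber
\end{gather}
Together with the energy identity, these give
\begin{align*}
X'={}&-\int av_t^2-\frac12\int b(|y|^2+e)+\frac12\int bV|w|^2+\frac14\int\Delta b\,|w|^2\\
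&+\omega\int\nabla\vartheta\cdot\Im(\bar w\nabla w)+\int(b-a)\big(|y|^2+\vartheta\omega\Im(\bar wy)\big).
\end{align*}
The last integral is at most $C\Gamma\cN$ by \eqref{c1}. Using $V\le0$, $\int e\ge0$ and \eqref{c3}, we obtain
\begin{equation}\label{mono}
X(t)+D(t)\le g(t):=Cm_0+C\sigma^{\beta'}\int_0^t\cN\,ds .
\end{equation}

\emph{Step 2: concavity.} Let $J=\|v\|_2^2+\int_0^t\!\int av^2$. Since $v(0)=0$, we have $J'=2\int vv_t+2\int_0^t\!\int avv_t$, and so
\[
J'^2\le4J\big(\|v_t\|_2^2+D\big).
\]
By \eqref{str} and Euler's identity, $v\pa_vF\ge(p+1)F$. Therefore
\begin{align*}
J''&=2\Big(\|v_t\|_2^2-\|\nabla v\|_2^2+\int v\pa_vF\Big)\\
&\ge(p+3)\|v_t\|_2^2+(p-1)\|\nabla v\|_2^2+2(p+1)(X_w-X).
\end{align*}
Put $P=J+2(p+1)\int_0^t(t-s)g(s)\,ds$. Then $P(0)=P'(0)=0$, and \eqref{Xw}, \eqref{mono} give
\begin{equation}\label{conc}
P''\ge c(\cN+D),\qquad PP''\ge\frac{p+3}4J'^2 .
\end{equation}
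In particular $P$ is convex, $P\le tP'$ and
\[
0\le P'-J'\le Ctm_0+C\sigma^{\beta'}tP' .
\]

Let $\nu=\frac{p-1}8$ and $T_1=(4+\frac2\nu)T$. Choose $\kappa\in(0,\frac12)$ with $\frac{p+3}4(1-2\kappa)^2\ge1+\nu$, and take $c_1$ so small that $C\sigma^{\beta'}T_1\le\kappa$. Suppose that $\kappa P'(2T)>CT_1m_0$. Then on $[2T,T_1]$ we have $J'\ge(1-2\kappa)P'$, and hence $PP''\ge(1+\nu)P'^2$. So $P^{-\nu}$ is positive and concave on this interval. But its tangent line at $2T$ vanishes at
\[
2T+\frac{P(2T)}{\nu P'(2T)}\le2T+\frac{2T}\nu<T_1,
\]
which is impossible. Thus $P'(2T)\le CTm_0$. By \eqref{conc} and the monotonicity of $D$,
\begin{equation}\label{avg}
\int_0^T\cN\,dt\le C_2Tm_0,\qquad D(T)\le C_2m_0,
\end{equation}
where $C_2$ does not depend on $c_1$.

\emph{Step 3: the charge survives.} From \eqref{Q} and Lemma \ref{coer},
\[
|Q'|\le\frac{D'}\omega+2\omega\int_\cC b|w|^2+\frac1\omega\int b|y|^2\le C\omega\Gamma\cN+\frac{C}{\omega\sigma}D' .
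\]
Since $Q(0)=\omega m_0$, \eqref{avg} shows that for $t\le T$
\[
Q(t)\ge\omega m_0\big(1-Cc_1-C\omega^{-2}\sigma^{-1}\big)\ge\tfrac12\omega m_0,
\]
provided that $c_1$ is small and $j$ is large.

By \eqref{avg}, $\cN\le2C_2m_0$ on a subset of $[0,T]$ of measure at least $T/2$. At these times
\[
\tfrac12\omega m_0\le Q\le\omega\int_\cC|w|^2+\int_\cC|w||y|\le\omega\int_\cC|w|^2+Cm_0,
\]
so $\int_\cC|w|^2\ge m_0/4$. Lemma \ref{spread} completes the proof.
\end{proof}

\subsection{An upper bound for global solutions}
The last ingredient is the test function method \cite{Zh}, with a harmonic weight as in Ikeda--Sobajima \cite{IS}.

\begin{lemma}\label{test}
Let $u$ be a global solution. Suppose that one of its real components $v$ has zero data and satisfies $v_{tt}-\Delta v+av_t\ge c|u|^p$. Then there are $C$ and $T_0$, independent of $u$, such that
\[
\int_0^T\!\!\int_\cC d\,|u|^p\,dx\,dt\le CT^{1-\gamma(p)}\qquad(T\ge T_0).
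\]
\end{lemma}
\begin{proof}
Let $H$ be the harmonic function in $\Omega$ with $H=0$ on $\pa\Omega$ and $H\to1$ at infinity. Then $c\,d\le H\le1$ by Hopf's lemma, and $|\nabla H|\le C\lr{x}^{1-N}$. Put $\zeta=(1-h(t/T))(1-h(|x|^2/T))$. For large $T$,
\[
\big|(\pa_t^2-\Delta-a\pa_t)(H\zeta^{2p'})\big|\le CT^{-1}H\zeta^{2p'/p}.
\]
Test the inequality for $v$ with $H\zeta^{2p'}$. By H\"older's inequality, $I=\iint|u|^pH\zeta^{2p'}$ satisfies $I\le CT^{-1}I^{1/p}T^{(1+N/2)/p'}$. Hence $I\le CT^{1+N/2-p'}=CT^{1-\gamma(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BU}]
The data \eqref{data} tend to $0$ in the required norms as $j\to\infty$. Suppose that the solution is global. By \eqref{pos}, both Proposition \ref{pers} and Lemma \ref{test} apply with $T=c_1\sigma^{-\beta'}$. They give
\[
\ell^{-\mu p-\frac{4-p}3}=\delta^{2-\frac p2}m_0^{\frac p2}\le CT^{-\gamma(p)}\le C\sigma^{\beta'\gamma(p)}.
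\]
Since $\ell\le2\sigma^{-3/2-\eta}$, this contradicts \eqref{par} for large $j$. Hence $T_*<\infty$ for all large $j$.
\end{proof}

\section{Remark on the complex-valued equation}\label{sec:c}
For complex-valued $u$, the nonlinearity $|u|^p$ is not a gradient, so Theorem \ref{GE} does not apply to it. Proposition \ref{LWP} remains valid, and the blowup result carries over.

\begin{theorem}
The conclusion of Theorem \ref{BU} holds, with the same $\Omega_*$ and $a_\beta$, for complex-valued solutions of
\[
\pa_t^2u-\Delta u+a_\beta(x)\pa_tu=|u|^p,\qquad1<p<p(N,\beta).
\]
\end{theorem}
\begin{proof}
Let $w$ solve $w_{tt}-\Delta w+a_\beta w_t=0$ with the data in \eqref{data}. Proposition \ref{pers} applies to it with $F=0$. Take $u_0=i\Re w(0)$ and $u_1=i\Re w_t(0)$, and suppose that $u$ is global. Then $\Im u=\Re w$. Integrating in $\theta$ and using equivariance, we find
\[
\int_\cC d\,|u|^p\,dx\ge\int_\cC d\,|\Re w|^p\,dx=c_p\int_\cC d\,|w|^p\,dx
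\]
with $c_p>0$ independent of $\ell$. Lemma \ref{test} applies with $v=\Re u$, and we reach the same contradiction with \eqref{par}.
\end{proof}

\end{document}
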